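\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Rem}[theorem]{Remark}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\inc}{\mathsf{inc}\,}
\newcommand{\dec}{\mathsf{dec}\,}
\newcommand{\zero}{\mathsf{zero}\,}
\newcommand{\Count}{\mathsf{Count}}
\newcommand{\Norm}{\mathsf{Norm}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Choose}{\mathsf{Choose}}
\newcommand{\Block}{\mathsf{Block}}
\newcommand{\td}{\mathtt{d}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

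\title{\bf The Determinacy of Blind-Counter Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We find how many counters and zero tests are needed to make the determinacy of games specified by B\"uchi counter automata a large cardinal assumption. We prove in ZFC that a Gale-Stewart game is determined whenever its winning set is accepted by an automaton without zero tests, whatever the number of counters. On the other hand, with one counter and at most one zero test in each run, Gale-Stewart determinacy is equivalent to the existence of $0^\sharp$. For Wadge games the same equivalence holds with one counter and no zero test: we construct a real-time one-blind-counter automaton whose $\om$-language is not Borel, and is complete analytic if and only if $0^\sharp$ exists.
\end{abstract}

\section{Introduction}

In a Gale-Stewart game $G(A)$, two players take turns writing the letters of an infinite word, and Player 1 tries to make this word belong to $A$. Borel games are determined in ZFC. By theorems of Martin and Harrington \cite{Mar,Har}, the determinacy of all effective analytic games is equivalent to the existence of the real $0^\sharp$. In Computer Science the set $A$ is a specification, usually given by an automaton. For finite automata, B\"uchi and Landweber \cite{BL} showed that the winner is computable and has a finite-state winning strategy.

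Finkel \cite{Fin13} discovered that very simple infinite-state automata already reach the strength of $0^\sharp$. He proved that the determinacy of the Gale-Stewart games given by real-time $1$-counter B\"uchi automata is equivalent to effective analytic determinacy, and likewise for Wadge games. His automata test their counter for zero infinitely often. Later work considered $2$-tape automata \cite{Fin16} and automata with \emph{blind} counters, that is, without zero tests; these are the Petri nets, or vector addition systems with states. Four blind counters suffice for the equivalence concerning Wadge games \cite{Fin17,FS}. Skrzypczak \cite{Skr} showed that one blind counter suffices to accept a complete analytic set. To our knowledge, Wadge determinacy with fewer than four blind counters and Gale-Stewart determinacy with blind counters have not been settled.

We prove the following result, which locates the boundary for both kinds of games.

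\begin{theorem}\label{main}
The following statements are provable in {\rm ZFC}.
\begin{enumerate}
\item[(A)] Every Gale-Stewart game whose winning set is accepted by a B\"uchi automaton with blind counters is determined. The number of counters is arbitrary, and $\lambda$-transitions are allowed.
\item[(B)] The determinacy of the Gale-Stewart games given by real-time $1$-counter B\"uchi automata making at most one zero test in each run is equivalent to the existence of $0^\sharp$.
\item[(C)] The determinacy of the Wadge games between $\om$-languages of real-time B\"uchi automata with one blind counter is equivalent to the existence of $0^\sharp$.
\end{enumerate}
\end{theorem}

Parts (B) and (C) strengthen the two equivalences of \cite{Fin13}, and (C) also lowers the four counters of \cite{Fin17,FS} to one. Neither bound can be lowered further, by (A) and because automata without counters accept only Borel sets. Notice that the winning sets in (A) may be complete analytic, so (A) does not follow from Borel determinacy. Its proof also shows that, for real-time automata, Player 1 needs only finite memory when she wins. A finite-memory property of this kind was obtained for one-clock timed automata in \cite{LLPP}.

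We use several earlier ideas. The proof of (A) combines the theory of well-structured systems \cite{FiSch} with breakpoints as in \cite{MH}, and with nested constraints in the spirit of Davis \cite{Dav}. The representation of a linear order by the values of one blind counter is due to Skrzypczak \cite{Skr}. Accepting the words which violate a coding in a detectable way is a technique of Finkel \cite{Fin13,Fin17}. Our error-tolerant programs adapt those used by Schnoebelen \cite{Sch} for lossy counter machines. The last step of (C) follows Sami's proof \cite{Sami} of Harrington's theorem.

Section 2 recalls known notions. Parts (A), (B) and (C) are proved in Sections 3, 4 and 5 respectively, and Section 6 contains concluding remarks.

\section{Recall of known notions}

Alphabets of automata are finite. The empty word is $\lambda$, and $z[n]$ is the prefix of length $n$ of $z$.

A \emph{$k$-counter B\"uchi automaton} has a finite set $Q$ of states, an initial state, some accepting states, and finitely many transitions. Its \emph{configurations} form the set $Q\times\N^k$, and the counters are initially zero. A transition reads a letter or $\lambda$, changes the state, and adds $-1$, $0$ or $1$ to each counter. It may require some counters to be zero and some to be positive; a decremented counter must be positive. A transition requiring some counter to be zero is a \emph{zero test}. The counters are \emph{blind} if there are no zero tests, and the automaton is \emph{real-time} if no transition reads $\lambda$. An $\om$-word is accepted if some run reads all of it and visits accepting states infinitely often. The accepted language $L(\A)$ belongs to the class $\Si^1_1$ of effective analytic sets.

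In the game $G(A)$, where $A\subseteq\Si^\om$, Player 1 writes the letters of odd index and Player 2 those of even index, and Player 1 wins iff the resulting word is in $A$. In the Wadge game $W(L,L')$ the players write separate $\om$-words $x$ and $y$, Player 2 being allowed to skip. He wins iff $y$ is infinite and $x\in L\Leftrightarrow y\in L'$. He has a winning strategy (w.s.) iff $L$ is the preimage of $L'$ under a continuous map. An analytic set is \emph{complete} if every analytic set is such a preimage of it. A game is \emph{determined} if one of the players has a w.s.

\begin{theorem}[\cite{Mar,Har}; see also \cite{Fin13}]\label{MH}
The following are equivalent: $0^\sharp$ exists; all games $G(A)$ with $A\in\Si^1_1$ are determined; all games $W(L,L')$ with $L,L'\in\Si^1_1$ are determined.
\end{theorem}

We use the \emph{boundedness theorem}: an analytic set of well-founded relations on $\N$ has ranks bounded by a countable ordinal \cite{Kec}.

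A quasi-order is a \emph{wqo} if each infinite sequence has an infinite non-decreasing subsequence. In a wqo, increasing sequences of upward closed sets and decreasing sequences of downward closed sets are eventually constant. Subsets of a quasi-order are compared by \emph{domination}: $X\le X'$ iff each element of $X$ is below some element of $X'$. About \emph{better quasi-orders} (bqo) we need only these standard facts \cite{Marc}. Every bqo is a wqo. Finite quasi-orders and $\N$ are bqo. The class of bqo is closed under finite products and under taking the power set with domination.

\section{Blind-counter Gale-Stewart games}

For a real-time automaton $\A$ with blind counters, let $\A_N$ be obtained by replacing, after each transition, every counter value above $N$ by $N$. The language $L(\A_N)$ is regular and contained in $L(\A)$.

\begin{theorem}\label{blind}
Let $\A$ be a B\"uchi automaton with blind counters. Then $G(L(\A))$ is determined. If $\A$ is real-time and Player 1 has a w.s., then she has a w.s. in $G(L(\A_N))$ for some $N$.
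\end{theorem}

To treat both assertions together, we put $\A_N=\A$ for all $N$ when $\A$ is not real-time. In all cases $\A_\infty=\A$, and $\A_N$ may be started in any configuration of $\A$.

Let $C$ be the set of configurations, ordered by equality of states and componentwise order of counters. Since there are no zero tests, a path of $\A_N$ from $c$ can be imitated by a path of $\A_{N'}$ from $c'$ whenever $c\le c'$ and $N\le N'$. The new path has the same labels and states and ends in a configuration at least as large.

A \emph{round} is a pair $e=ab$ of letters, one from each player. A finite path is \emph{good} if it visits an accepting state after its first configuration. For $X\subseteq C$, let $X\cdot_Ne$ be the set of ends of the paths of $\A_N$ which start in $X$ and read $e$. Let $X*_Ne$ be the set of ends of the good ones.

Let $\D$ be the power set of $C$. A \emph{tracker} is a set $\K\subseteq\D\times\D$. For $Y\subseteq C$ we put
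$$\langle Y\rangle=\{(\{c\},\emptyset)\mid c\in Y\},$$
and for a tracker $\K$ we put
$$\K\cdot_Ne=\{(Y\cdot_Ne,\ (Z\cdot_Ne)\cup(Y*_Ne))\mid (Y,Z)\in\K\}.$$
Thus after some rounds $\langle Y\rangle$ has become a set of pairs, one for each $c\in Y$. The pair consists of the ends of all paths from $c$ and the ends of the good paths from $c$.

Let $P_n$ be the set of tuples $p=(X,\K_1,\ldots,\K_n)$, where $X=X(p)\in\D$ and the $\K_i$ are trackers. With domination and product orders, $\D$ and $P_n$ are bqo. Rounds act on $P_n$ componentwise, and $p\cdot_Ne$ is monotone in $p$ and in $N$. We omit the subscript $N=\infty$.

For an upward closed $U\subseteq P_n$, let $O_N(p,U)$ be the set of plays $w=e_1e_2\ldots$ such that either $p\cdot_Ne_1\ldots e_t\in U$ for some $t\ge0$, or $\A_N$ accepts $w$ from some configuration of $X(p)$. For each finite sequence $u$ of rounds,
\begin{equation}\label{prefix}
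w\in O_N(p\cdot_Nu,U)\ \Longrightarrow\ uw\in O_N(p,U).
\end{equation}
Let $\Win_N(U)$ be the set of $p$ such that Player 1 can force the play into $O_N(p,U)$, and let $\Win(U)=\bigcup_{N<\infty}\Win_N(U)$. The set $\Win_N(U)$ is upward closed, contains $U$, and grows with $N$ and with $U$. Since $P_n$ is a wqo, $\Win(U)=\Win_N(U)$ for all large finite $N$.

\begin{lem}\label{step}
Let $p\notin\Win(U)$. In the real-time case, assume that $p$ is built from finite sets. Then for every letter $a$ there is a letter $b$ with $p\cdot ab\notin\Win(U)$.
\end{lem}

\begin{proof}
Take $N$ so large that $\Win(U)=\Win_N(U)$ and $p\cdot_Ne=p\cdot e$ for all rounds $e$. If the conclusion fails for $a$, then Player 1 can begin with $a$, and (\ref{prefix}) gives $p\in\Win_N(U)$.
\end{proof}

Given $U$, we define sets $V_\gamma=V_\gamma(U)\subseteq P_n\times\D$ and $U[\gamma]\subseteq P_{n+1}$ for all ordinals $\gamma$. Put $V_0=P_n\times\D$, take intersections of the $V_\gamma$ at limit stages, and let
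\begin{align*}
U[\gamma]&=\{(p,\K)\mid p\in\Win(U)\}\\
&\qquad\cup\{(p,\K)\mid (p,Z)\in V_\gamma\text{ for some }(Y,Z)\in\K\text{ with }Z\ne\emptyset\},\\
V_{\gamma+1}&=\{(p,Y)\mid (p,\langle Y\rangle)\in\Win(U[\gamma])\}.
\end{align*}
By induction, these sets are upward closed and decrease with $\gamma$.

\begin{lem}\label{rank}
If $p\notin\Win(U)$ and $Y\subseteq X(p)$, there is a unique $\gamma$ such that $(p,Y)\in V_\gamma\setminus V_{\gamma+1}$. For this $\gamma$ we have $(p,\langle Y\rangle)\notin\Win(U[\gamma])$.
\end{lem}

\begin{proof}
Take $\theta$ with $V_\theta=V_{\theta+1}$. It suffices to show that $(p,Y)\in V_\theta$ and $Y\subseteq X(p)$ imply $p\in\Win(U)$. Fix $N$ with $\Win(U)=\Win_N(U)$ and $\Win(U[\theta])=\Win_N(U[\theta])$.

Player 1 plays in stages, starting with $(p^0,Y^0)=(p,Y)$. Stage $j$ begins with $(p^j,Y^j)\in V_\theta$. She follows a strategy witnessing that $(p^j,\langle Y^j\rangle)\in\Win_N(U[\theta])$ until this tuple, evolving under $\cdot_N$, becomes an element $(p',\K)$ of $U[\theta]$. If $p'\in\Win_N(U)$, she switches forever to a strategy witnessing this. Otherwise there is $c_j\in Y^j$ such that the set $Z$ of ends of the good paths from $c_j$ during this stage is nonempty and $(p',Z)\in V_\theta$. In particular at least one round has been played. She then begins the next stage with $(p^{j+1},Y^{j+1})=(p',Z)$.

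If there is a last stage, the play is in $O_N(p,U)$ by (\ref{prefix}). Otherwise $c_{j+1}\in Y^{j+1}$ is reached from $c_j$ by a good path, for every $j$. These paths form an accepting run of $\A_N$ from $c_0\in X(p)$. Hence $p\in\Win_N(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blind}]
Let $X_0$ be the singleton of the initial configuration, viewed as an element of $P_0$. If $X_0\in\Win(\emptyset)$, then Player 1 wins some $G(L(\A_N))$, and hence $G(L(\A))$. We assume that $X_0\notin\Win(\emptyset)$ and construct a w.s. for Player 2 in $G(L(\A))$. This proves both assertions.

\medskip\noindent{\bf The strategy.} Let $X_t$ be the set of configurations reachable after $t$ rounds. Enumerate $\N\times C$ as $(s_i,d_i)_{i\ge1}$, with $s_i\le i$. For $t\ge i$, let $Y_i(t)\subseteq X_t$ be the set of configurations reachable at time $t$ from $d_i$ at time $s_i$ if $d_i\in X_{s_i}$, and let $Y_i(t)=\emptyset$ otherwise.

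After $t$ rounds Player 2 holds trackers $\K_1,\ldots,\K_t$ and ordinals $\gamma_1,\ldots,\gamma_t$. Write $p_i=(X_t,\K_1,\ldots,\K_i)$, $U^0=\emptyset$ and $U^i=U^{i-1}[\gamma_i]$. He maintains two conditions:
\begin{enumerate}
\item[(I)] $p_i\notin\Win(U^i)$, for $0\le i\le t$;
\item[(II)] $(p_{i-1},Y_i(t))\in V_{\gamma_i}(U^{i-1})$, for $1\le i\le t$.
\end{enumerate}
Condition (I) for $i$ implies (I) for $i-1$, by the definition of $U^i$. When (I) holds for $i-1$, he can \emph{initialize} the index $i$: he sets $\K_i=\langle Y_i(t)\rangle$ and takes for $\gamma_i$ the ordinal given by Lemma \ref{rank} for $U^{i-1}$ and $(p_{i-1},Y_i(t))$. This establishes (I) and (II) for $i$.

In round $t+1$ he answers $a$ by a letter $b$ with $p_t\cdot ab\notin\Win(U^t)$, using Lemma \ref{step}, and lets $ab$ act on his trackers. Now (I) still holds for all $i\le t$. Let $i$ be the least index $\le t$ for which (II) fails, or $i=t+1$ if there is none. He initializes $i,i+1,\ldots,t+1$ in this order.

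If $i\le t$, the new $\gamma_i$ is smaller than the old one, because $U^{i-1}$ has not changed and (II) has failed. By induction on $i$, it follows that each index is initialized only finitely often.

\medskip\noindent{\bf The strategy is winning.} Write $p_i(t)$ for the value of $p_i$ at time $t$, after the initializations. By diagonalization, choose an infinite set $I$ of times such that, for each $i$, the sequence $(p_i(t),Y_i(t))_{t\in I}$ is eventually non-decreasing. Put
$$\D_i=\{Y\in\D\mid Y\le Y_i(t)\text{ for all large }t\in I\}.$$
This set is downward closed and contains $Y_i(t)$ for all large $t\in I$.

Suppose that the play has an accepting run, with configuration $c_s$ after $s$ rounds. Let $i(s)$ be the index of $(s,c_s)$. Since $Y_{i(s+1)}(t)\subseteq Y_{i(s)}(t)$, the sets $\D_{i(s)}$ decrease. They are therefore constant from some $s_0$ on.

Let $i=i(s_0)$, and let $\tau\ge s_0$ be the time of the last initialization of $i$. The set $V=V_{\gamma_i}(U^{i-1})$ does not change after time $\tau$. For $t\ge\tau$, let $Z(t)$ be the set of ends at time $t$ of the good paths from $c_\tau$ at time $\tau$. As $c_\tau\in Y_i(\tau)$, the set $Z(t)$ is the second component of a pair in $\K_i$. Choose $s>\tau$ such that the run is good between times $\tau$ and $s$. Then $\emptyset\ne Y_{i(s)}(t)\subseteq Z(t)$ for all large $t$.

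Fix a large $t\in I$. We have $Y_i(t)\in\D_i=\D_{i(s)}$. So for large $t'\in I$,
$$Y_i(t)\le Y_{i(s)}(t')\subseteq Z(t')\qquad\text{and}\qquad p_{i-1}(t)\le p_{i-1}(t').$$
By (II), $(p_{i-1}(t),Y_i(t))\in V$. Since $V$ is upward closed, $(p_{i-1}(t'),Z(t'))\in V$. Thus $p_i(t')\in U^i$, contradicting (I).
\end{proof}

\begin{cor}
For real-time B\"uchi automata with blind counters, Player 1 has a finite-state w.s. whenever she has a w.s. The set of these automata for which she wins is recursively enumerable, and so is the set of those accepting every $\om$-word.
\end{cor}

\begin{proof}
Apply the B\"uchi--Landweber theorem to the automata $\A_N$. For the last assertion, use the game in which $\A$ reads only the letters of Player 2.
\end{proof}

Universality is undecidable already for one blind counter \cite{BGHH}. The corollary contrasts with the $\Pi^1_2$-completeness of inclusion and equivalence for Petri nets \cite{FS}.

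\begin{Rem}
The proof of determinacy used only that $C$ is a countable bqo and that larger configurations can imitate smaller ones. It thus applies also to Petri nets with resets or transfers, and to lossy channel systems.
\end{Rem}

\section{Gale-Stewart games with one zero test}

\begin{theorem}\label{onetest}
For every $\Si^1_1$ set $A\subseteq\Si^\om$ there is a real-time $1$-counter B\"uchi automaton $\mathcal C$, all of whose zero tests lead to an accepting sink, such that each player has a w.s. in $G(A)$ iff that player has a w.s. in $G(L(\mathcal C))$.
\end{theorem}

Together with Theorem \ref{MH}, this gives Theorem \ref{main}(B). The main part of $\mathcal C$ is an automaton $\B$ with one blind counter, which will be used again in Section 5. Some of its features are needed only there.

A \emph{presentation} consists of a nonempty prefix-closed set $\T\subseteq\Si^\star$ and of binary relations $\prec_u$ on $\{0,\ldots,|u|\}$, for $u\in\Si^\star$, with ${\prec_u}\subseteq{\prec_{ua}}$. We require that $u\in\T$ and $n'\prec_un$ be decidable in elementary time. Let $[\T]$ be the set of infinite branches of $\T$. For $z\in[\T]$, put ${\prec_z}=\bigcup_t{\prec_{z[t]}}$. An integer $n$ is \emph{well-founded for $z$} if there is no infinite sequence $n\succ_zn_1\succ_zn_2\succ_z\cdots$. It then has an ordinal rank. We fix a presentation.

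\subsection*{Linear orders}

Let $\tow(0)=1$ and $\tow(m+1)=2^{\tow(m)}$. For a constant $\kappa\ge4$, to be chosen below, put
$$\varphi(0)=\kappa,\qquad\varphi(t+1)=\varphi(t)+\tow(\varphi(t)).$$
Then $\varphi(t+1)>9\varphi(t)$. The \emph{level} $\lev(m)$ of an integer $m$ is the least $t$ with $m\le\varphi(t)$.

We define words $W_u$ over $\N\cup\{\bot,\circ\}$. Let $W_\lambda$ be the one-letter word $0$. For $v=ua$, let $W_v=\sigma_v(W_u)$, where $\sigma_v$ is the substitution
$$\bot\mapsto\bot,\qquad\circ\mapsto\bot\bot,\qquad n\mapsto\circ^{5\varphi(|u|)}\,n_1\ldots n_r\,n,$$
and $n_1,\ldots,n_r$ lists the $\prec_v$-predecessors of $n$ in numerical order. The padding ensures the following property.
\begin{enumerate}
\item[(W)] For $v\ne\lambda$, every occurrence in $W_v$ of a letter other than $\bot$ lies in a $\bot$-free factor of length greater than $5\varphi(|v|-1)$.
\end{enumerate}
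For $v=ua$, let $f_v(j)$ be the length of the image under $\sigma_v$ of the first $j$ letters of $W_u\bot^\om$. The function $f_v$ is strictly increasing. Moreover $f_v(j)-f_v(j-1)=1$ iff the $j$-th letter of $W_u\bot^\om$ is $\bot$.

For $z\in[\T]$ and a letter $\ell$, consider the words $\ell$, $\sigma_{z[t+1]}(\ell)$, $\sigma_{z[t+2]}\sigma_{z[t+1]}(\ell),\ldots$ View each one as the ordered set of its positions, and identify a position with the last position of its image. Let $\Omega_z(\ell,t)$ be the direct limit. It is finite when $\ell$ is $\bot$ or $\circ$.

\begin{lem}\label{orders}
The order $\Omega_z(n,t)$ is a well-order iff $n$ is well-founded for $z$. If $n$ has rank $\rho$, its order type is at most $\om^{\rho+1}+1$.
\end{lem}

\begin{proof}
There are finite orders $F_s$ such that
$$\Omega_z(n,t)=\sum_{s>t}\Big(F_s+\sum_{n'\prec_{z[s]}n}\Omega_z(n',s)\Big)+1.$$
If $n$ has rank $\rho$, then by induction each bracket is a well-order of type less than $\om^{\rho+1}$, which gives the bound. If $n\succ_zn_1\succ_z\cdots$, then $\Omega_z(n,t)$ contains a copy of some $\Omega_z(n_1,s)$ below its last point. Repeating this gives an infinite descending sequence.
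\end{proof}

\subsection*{Programs with errors}

A \emph{program} is a finite directed graph whose edges carry output symbols or instructions $\inc r$, $\dec r$, $\zero r$, where $r$ is a register. Along a path, $\inc r$ adds $1$ to $r$. The instruction $\dec r$ subtracts $1$ if $r>0$. Otherwise it leaves $r=0$ and is called an \emph{error}. An \emph{execution} is a path in which $\zero r$ occurs only when $r=0$. Executions may contain errors. The reason for this definition is that a blind counter can detect a false $\zero r$, but cannot detect an error.

We write $(\alpha)^*$ for a loop repeated any number of times. For $\alpha$ not involving $r$, we abbreviate
$$r\rhd\alpha\ :=\ (\dec r;\alpha)^*;\zero r,\qquad
\Count(r,\alpha)\ :=\ r\rhd(\inc r';\alpha);\ r'\rhd\inc r.$$
An execution of $r\rhd\alpha$ performs $\alpha$ at least as many times as the initial value of $r$, and exactly that many times if it has no error. An execution of $\Count(r,\alpha)$ does not decrease $r$, and the number of times it performs $\alpha$ lies between the initial and final values of $r$. Auxiliary registers such as $r'$ are private to each subprogram. They are zero on entry and are tested to be zero after their last use.

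Call a strictly increasing $f:\N\to\N$ \emph{robust} if there are programs $P_f$ and $Q_f$, acting on a register $x$, with the following properties. If an execution takes $x$ from $m$ to $m'$, then $m'\ge f(m)$ in the case of $P_f$, and $f(m')\ge m$ in the case of $Q_f$. In both cases, an error-free execution from $m$ to $m'$ exists iff equality holds.

\begin{lem}
The functions $\tow$ and $\varphi$ are robust.
\end{lem}

\begin{proof}
Doubling is robust, by the programs
\begin{align*}
P&:\ x\rhd(\inc y;\inc y);\ y\rhd\inc x,\\
Q&:\ (\dec x;\dec x;\inc y)^*;\zero x;\ y\rhd\inc x.
\end{align*}
If $f$ is robust and $f(k)>k$, then $n\mapsto f^n(k)$ is robust, by
\begin{align*}
P&:\ x\rhd\inc y;\ (\inc x)^k;\ y\rhd P_f,\\
Q&:\ (Q_f;\inc y)^*;\ (\dec x)^k;\zero x;\ y\rhd\inc x.
\end{align*}
Indeed, if the first loop of $Q$ is run $n$ times, it ends with $x\le k$, so $m\le f^n(k)$; and $m'\ge n$. Finally, if $f$ is robust then so is $m\mapsto m+f(m)$, by
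\begin{align*}
P&:\ x\rhd(\inc y;\inc y');\ P_f\text{ on }y;\ y\rhd\inc x;\ y'\rhd\inc x,\\
Q&:\ (\dec x;\inc y)^*;(\dec x;\inc y')^*;\zero x;\ Q_f\text{ on }y;\\
&\qquad(\dec y;\dec y';\inc x)^*;\zero y;\zero y'.
\end{align*}
Here the first two loops of $Q$ produce values with $y+y'\ge m$, and the result satisfies $f(m')\ge y$ and $m'\ge y'$ for these values. In each case the error-free executions are those for which all the inequalities are equalities. Two iterations lead from doubling to $\tow$, and the last two constructions then give $\varphi$.
\end{proof}

The main program has registers $X$, $Y$, $K$ and auxiliary ones. Between its subprograms the auxiliary registers are zero, and we call $X+Y$ the \emph{mass}. The first two subprograms are
\begin{align*}
\Norm:\ \ &\Count(X,\inc R);\Count(Y,\inc R);\\
&Q_\varphi\text{ on }R;\ \Count(R,\inc K);\ P_\varphi\text{ on }R;\\
&R\rhd\big((\dec X;\inc X')\text{ or }(\dec Y;\inc Y')\big);\ \zero X;\zero Y;\\
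&X'\rhd\inc X;\ Y'\rhd\inc Y,\\[1mm]
\Up:\ \ &\Count(X,\inc R);\Count(Y,\inc R);\ P_{\tow}\text{ on }R;\ R\rhd\inc Y.
\end{align*}
The register $K$ will always be zero on entry to $\Norm$. Robustness gives the following facts.
\begin{enumerate}
\item[(N1)] No execution of $\Norm$ or $\Up$ decreases $X$ or $Y$. From mass $M$, $\Norm$ ends with mass at least $\varphi(\lev(M))$ and with $K\ge\lev(M)$, while $\Up$ increases $Y$ by at least $\tow(M)$.
\item[(N2)] From mass $\varphi(t)$ both have error-free executions. Those of $\Norm$ preserve $X$ and $Y$ and give $K=t$. Those of $\Up$ preserve $X$ and give mass $\varphi(t+1)$.
\end{enumerate}

Fix an elementary injective coding of words $u$ and pairs $(v,j)$ by integers $\code{u}$ and $\code{v,j}$, with $\code\lambda=0$. The output symbols are the letters of $\Si$ and five new symbols $\td$, $\ti$, $[$, $]$, $\#$. The other two subprograms have the following intended behaviour, and get stuck on other values of $X$.
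\begin{itemize}
\item $\Choose$ outputs a letter $a\in\Si$. If $X=\code u$ and $ua\in\T$, it sets $X=\code{ua,0}$.
\item $\Block$ expects $X=\code{v,j}$ with $v=ua\in\T$ and $0\le j\le|W_u|$. It performs $\dec K$ exactly $|v|$ times, and then $\zero K$. It computes $f_v(j)$ in a register $D$, and performs
$$[\,;\ \Count(X,\ti);\Count(Y,\ti);\Count(D,\ti);\Count(D,\ti);\ ].$$
This outputs a \emph{block} $[\ti^m]$, whose \emph{length} $m$ is the mass plus $f_v(j)$ once the reservoir described below is taken into account. It then clears $D$. If $j<|W_u|$, it sets $X=\code{v,j+1}$ and outputs $\td$. Otherwise it sets $X=\code v$ and outputs $\#$.
\end{itemize}
The computations are done by deterministic counter machines, using $Y$ as a reservoir: for $r\ne K$, each $\inc r$ of the machine is preceded by $\dec Y$, and each $\dec r$ is followed by $\inc Y$. While the block is output, the mass is held in $X$, $Y$ and $D$. The graph is arranged so that every path through $\Block$ outputs one block followed by $\td$ or $\#$.

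In these two subprograms the sum of the registers other than $K$ is preserved, except that each error on one of these registers increases it by $1$. We therefore have:
\begin{enumerate}
\item[(N3)] $\Choose$ and $\Block$ never decrease the mass. If they preserve it, they behave as intended, and in the case of $\Block$ the initial value of $K$ is at most $|v|$. In any execution, the length of the block is at most four times the final mass.
\end{enumerate}

We now choose $\kappa$. For $|v|=t$ we have $t\le\varphi(t-1)$ and $|W_v|\le(5\varphi(t-1)+t+2)^t$. Also $\varphi(0),\ldots,\varphi(t-1)$ can be computed from $\kappa$ and $t$ in time elementary in $\varphi(t-1)$. So the total content of the registers of the above machines is bounded by $E(\varphi(t-1))$, for an elementary function $E$ independent of $\kappa$. Choose $\kappa$ such that $E(m)\le\tow(m)$ for all $m\ge\kappa$. Then the reservoir suffices when the mass is $\varphi(t)$.

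The main program begins with \emph{phase} $0$, which performs $(\inc Y)^\kappa$ and outputs $[\ti^{\kappa+1}]\#$. Each later phase performs
$$\Norm;\ (\dec K)^*;\zero K;\ \Count(X,\td);\Count(Y,\td);\ \Up;\ \Choose,$$
and then repeats the \emph{step} $(\Norm;\Block)$ until $\#$ is output. Apart from its letter of $\Si$, the output of a phase has the form
\begin{equation}\label{phase}
\td^B\,[\ti^{m_0}]\,\td\,[\ti^{m_1}]\,\td\cdots\td\,[\ti^{m_r}]\,\#.
\end{equation}

\subsection*{The automaton $\B$}

Let $\Ga$ be the set of edges of the main program. Along a word of $\Ga^\om$, the registers start at zero and evolve as above. The word is \emph{total} if it is a path from the entry with infinitely many phases. It is \emph{flawed} if some $\zero r$ occurs when $r>0$, or if its output has a factor $[\ti^m]\td[\ti^{m'}]$ with $m'\le m$. It is \emph{valid} if it is total and not flawed.

Flawed words are accepted by a real-time automaton with one blind counter. For the first kind of flaw, it guesses $r$ and an occurrence of $\inc r$. After that occurrence it copies the instructions $\inc r$ and $\dec r$ on its counter, and it accepts upon reaching $\zero r$. This works because $r>0$ exactly when some earlier $\inc r$ has not been cancelled. For the second kind, it increments on one block and decrements on the next.

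The automaton $\B$ has these runs, and also \emph{main runs}. A main run checks that the input is a path from the entry. In each phase it chooses one block, decrements on every $\td$ of the phase preceding this block, and increments on every $\ti$ of the block. On $\#$ it may decrement once more and pass through an accepting state. It has no other accepting visits. Thus $L(\B)$ contains all flawed words, and its other words are valid.

Let $w$ be valid, and let its phase $k$ be given by (\ref{phase}). Since $m_0<\cdots<m_r$, a main run does best by choosing the last block it can afford. If it enters the phase with counter value $c\ge B$, the largest value with which it can reach $\#$ is
$$g_k(c)=c-B-j+m_j,\qquad\text{where }j=\min(c-B,r).$$
We say that $c$ \emph{uses} block $j$. The function $g_k$ is strictly increasing, and is undefined below $B$.

Put $h_0=0$ and $h_{k+1}=g_k(h_k)$. Let $S_k$ be the set of $c\le h_k$ for which all of $g_k(c),g_{k+1}g_k(c),\ldots$ are defined. If some $h_k$ is undefined, all these sets are taken to be empty. Otherwise $S_k$ is an interval with maximum $h_k$. Let $\Omega(w)$ be the direct limit of the orders $S_k$ under the embeddings $g_k$.

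\begin{lem}\label{accept}
A valid word $w$ is in $L(\B)$ iff $\Omega(w)$ is not a well-order.
\end{lem}

\begin{proof}
Let $c_k$ be the counter value of an accepting main run at the start of phase $k$. Then $c_{k+1}\le g_k(c_k)$, with strict inequality infinitely often, and by monotonicity $c_k\in S_k$. This gives an infinite descending sequence in $\Omega(w)$.

Conversely, let $x_1>x_2>\cdots$ in $\Omega(w)$. Consider the run which starts at the maximum $h_0$ and always chooses the best block. When it is at a point $\ge x_n$, it waits until the end of a phase $k$ with $x_{n+1}\in S_{k+1}$, and then decrements on $\#$. It is now at a point $\ge x_{n+1}$. Continuing in this way, it is accepting.
\end{proof}

\begin{lem}\label{honest}
Every $z\in[\T]$ is the sequence of letters of $\Si$ output by some total error-free execution, which can be produced on line, the $k$-th letter being needed only when phase $k$ outputs it. Every total error-free execution $w$ is valid and outputs some $z\in[\T]$, and $w\in L(\B)$ iff $0$ is not well-founded for $z$.
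\end{lem}

\begin{proof}
Use (N2), (N3), the choice of $\kappa$, and induction on $k$. In an error-free execution, phase $k\ge1$ has $B=\varphi(k-1)$ and blocks of lengths $\varphi(k)+f_{z[k]}(j)$ for $0\le j\le|W_{z[k-1]}|$. It ends with mass $\varphi(k)$ and $X=\code{z[k]}$. Such a phase exists whenever $z[k]\in\T$. Hence $w$ is valid and $S_{k+1}=\{\varphi(k)+j\mid0\le j\le|W_{z[k]}|\}$. Thus $\Omega(w)=1+\Omega_z(0,0)$, and Lemmas \ref{orders} and \ref{accept} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onetest}]
There is an elementary tree $\mathcal U$ on $\Si\times\N$ such that $z\in A$ iff some $y\in\N^\om$ satisfies $(z[n],y[n])\in\mathcal U$ for all $n$. Code finite sequences by integers, the empty one by $0$. Let $\T=\Si^\star$. For $n,n'\le|u|$, put $n'\prec_un$ if $n'$ codes a one-term extension $y$ of the sequence coded by $n$, with $|y|\le|u|$ and $(u[|y|],y)\in\mathcal U$. Then $z\in A$ iff $0$ is not well-founded for $z$. Construct $\Ga$ and $\B$ for this presentation, and fix a map $\pi$ from $\Ga$ onto $\Si$.

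In a play over $\Ga$, let $w$ be the word formed by the letters of Player 2. The automaton $\mathcal C$ accepts the play iff one of the following holds:
\begin{enumerate}
\item[(i)] $w$ is not total;
\item[(ii)] in some phase of odd number, the letter of $\Si$ which is output differs from the image under $\pi$ of the letter that Player 1 has just written;
\item[(iii)] $w$ contains an error;
\item[(iv)] $w\in L(\B)$.
\end{enumerate}
Conditions (i) and (ii) are regular, and (iv) needs no zero test. For (iii), the automaton guesses a register $r$ and keeps its value in the counter from the start. On $\dec r$ it either decrements, or makes a zero test and enters the accepting sink. So $\mathcal C$ has the required form.

By Lemma \ref{honest}, Player 2 wins a play iff $w$ is a total error-free execution, (ii) fails, and the output word $z$ is not in $A$. We translate strategies in both directions.

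Given a w.s. in $G(A)$, Player 1 wins the new game by repeating a $\pi$-preimage of her next move until that move has been output. Given a w.s. in $G(A)$, Player 2 writes an error-free execution, copying her letter in the odd phases and following his strategy in the even ones.

Given a w.s. in the new game, Player 1 wins $G(A)$ by running it against an error-free execution which copies her letter in the odd phases and outputs the moves of her real opponent in the even ones. Given a w.s. in the new game, Player 2 wins $G(A)$ by feeding it a $\pi$-preimage of his real opponent's latest move. He does so until it has output this move and the next letter of $\Si$, and he plays the latter.
\end{proof}

\section{One-blind-counter Wadge games}

Let $\mathcal L_0$ be the complete analytic language of Skrzypczak \cite{Skr}, which is accepted by a real-time B\"uchi automaton with one blind counter.

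\begin{theorem}\label{wadge}
There is a real-time B\"uchi automaton with one blind counter whose language $\mathcal L$ is not Borel, and for which the following are equivalent:
\begin{enumerate}
\item[(1)] $0^\sharp$ exists;
\item[(2)] the game $W(\mathcal L_0,\mathcal L)$ is determined;
\item[(3)] $\mathcal L$ is complete analytic.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{MH}, this gives Theorem \ref{main}(C).

We must now study the valid words which contain errors, since $\B$ cannot detect them. The idea is that errors can disturb the coding only at the price of raising the level of the mass. After such a rise, the range of the counter is shorter than the factors in (W), and this leaves too little freedom to build a long well-order.

Fix a presentation and a valid word $w$. The mass never decreases along $w$. Let $t_k$ be its level at the end of phase $k$, so that $t_0=0$. A step of phase $k$ is \emph{exact} if the mass already has level $t_k$ at its beginning. The exact steps form a final segment of the steps of the phase. Phase $k\ge1$ is \emph{regular} if $t_k=t_{k-1}+1$.

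\begin{lem}\label{structure}
Consider phase $k\ge1$, written as in (\ref{phase}), and put $s=t_{k-1}$, $t=t_k$.
\begin{enumerate}
\item[(a)] We have $B\ge\varphi(s)$ and $t\ge s+1$. If $h_k$ is defined, then $h_k\le5\varphi(s)$.
\item[(b)] If there are exact steps, then for some $v=ua\in\T$ with $|v|\ge t$ and some $j_0$, their blocks have lengths $\varphi(t)+f_v(j)$ for $j=j_0,\ldots,|W_u|$. The phase then ends with mass $\varphi(t)$ and $X=\code v$.
\item[(c)] If the phase is regular, then all its steps are exact, $j_0=0$, $B=\varphi(s)$, and $a$ is the letter output by $\Choose$. Hence
$$g_k(\varphi(s)+j)=\varphi(t)+f_v(j)\qquad\text{for all }j\ge0.$$
If moreover the previous phase ended with mass $\varphi(s)$ and $X=\code{u'}$, then $u=u'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By (N1), the mass is at least $\varphi(s)$ after the first $\Norm$, and at least $\varphi(s+1)$ after $\Up$. This gives the first two claims. The third follows by induction: $h_1=\kappa+1$, and by (N3), $h_{k+1}\le5\varphi(s)+4\varphi(t)\le5\varphi(t)$.

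(b) After the $\Norm$ of the first exact step, the mass is at least $\varphi(t)$ and $K\ge t$. At the end of the phase the mass is at most $\varphi(t)$. So it equals $\varphi(t)$ throughout this interval. By (N3), each $\Block$ in the interval behaves as intended, and $|v|\ge t$. By (N1), the later executions of $\Norm$ do not change $X$.

(c) If $t=s+1$, both lower bounds in the proof of (a) are equalities. So the mass is $\varphi(s)$ from the end of the first $\Norm$ to the beginning of $\Up$, whence $B=\varphi(s)$, and it is $\varphi(t)$ after $\Up$. By (N1), $X$ does not change between the end of the first $\Norm$ and the beginning of $\Choose$. By (N3), $\Choose$ behaves as intended, and the next $\Norm$ preserves $X=\code{ua,0}$. If the phase began with mass $\varphi(s)$, the first $\Norm$ did not change $X$ either.
\end{proof}

\begin{lem}\label{high}
Let $\eta\ge1$, and let $w$ be a valid word such that $\Omega(w)$ is a well-order of type at least $\om^{\eta+1}$. Then there are $z\in[\T]$ recursive in $w$ and an integer which is well-founded for $z$ and has rank at least $\eta$.
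\end{lem}

\begin{proof}
We first show that almost all phases are regular. Suppose not. Consider an irregular phase $k$, let $k'$ be the next one, and put $b=\min S_k$. Say that $c\in S_k\setminus\{b\}$ is \emph{split} if the images of $c-1$ and $c$ in $S_{k'}$ are not consecutive integers.

\medskip\noindent{\bf Claim.} If $c\ge b+2$ is split, then either all of $b+2,\ldots,c$ are split, or all of $c,\ldots,h_k$ are split.

\medskip
Put $s=t_{k-1}$ and $t=t_k\ge s+2$. A block output by a step ending at a level below $t$ leads to a counter value at most $5\varphi(s)+4\varphi(t-1)<\varphi(t)$. By Lemma \ref{structure}(a), this value is outside the domain of $g_{k+1}$. So no element of $S_k$ uses such a block. There is at most one other step which is not exact, namely the one during which the mass reaches level $t$.

\medskip\noindent{\bf First case.} Phase $k$ has exact steps. Then every $c>b$ in $S_k$ uses the block of an exact step. By Lemma \ref{structure}(b), there are an integer $e$ and a word $v=ua$ with $|v|\ge t$ such that
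$$g_k(c)=\varphi(t)+f_v(c-e)$$
for all these $c$.

\medskip\noindent{\bf Second case.} Phase $k$ has no exact step. Then all elements of $S_k$ use the last block, so $g_k$ is a translation on $S_k$. If $k'=k+1$, nothing is split. Otherwise phase $k+1$ is regular. There are then an integer $e$ and a word $v=ua$ with $|v|\ge t+1$ such that
$$g_{k+1}g_k(c)=\varphi(t+1)+f_v(c-e)$$
for all $c\in S_k$.

\medskip
In both cases, Lemma \ref{structure}(c) shows that the remaining phases before $k'$ apply $f_{va_1},f_{va_1a_2},\ldots$ for some letters $a_1,a_2,\ldots$ Since $\bot$ is fixed by all the substitutions, an element $c\ge b+2$ of $S_k$ is split iff letter number $c-e$ of $W_u\bot^\om$ is not $\bot$. Now $|u|\ge t-1\ge s+1$. By (W), such a letter lies in a $\bot$-free factor of length greater than $5\varphi(s)\ge h_k$. The corresponding interval of integers contains $c$ and has more than $h_k$ elements, so it contains $b+2$ or $h_k$. This proves the claim.

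Let $x$ be the element of $\Omega(w)$ whose predecessors have order type $\om$. For all large irregular $k$, the set $S_k$ contains the three least elements of $\Omega(w)$, as well as $x$ and its successor. These are then represented by $b,b+1,b+2$ and by two consecutive integers $c_0,c_0+1$. None of $b+1$, $b+2$, $c_0+1$ is split. By the claim, no $c\le c_0$ is split. Hence $x$ has equally many predecessors in $S_k$ and in $S_{k'}$. It follows that $x$ has finitely many predecessors in $\Omega(w)$, a contradiction.

So all phases from some $k$ on are regular. By Lemma \ref{structure}, the word $v$ of each later phase is obtained from that of the preceding phase by appending the letter which is output. These words converge to some $z\in[\T]$, which is recursive in $w$. Let $ua$ be the word of phase $k$. We have $S_k=\{\varphi(t_{k-1})+j\mid0\le j\le n\}$ for some $n$, and
$$\Omega(w)=1+\Omega_z(\ell_1,|u|)+\cdots+\Omega_z(\ell_n,|u|),$$
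where $\ell_j$ is the $j$-th letter of $W_u\bot^\om$. By Lemma \ref{orders}, the integers among the $\ell_j$ are well-founded for $z$. If all their ranks were below $\eta$, each summand would have type at most $\om^\eta+1$, and $\Omega(w)$ would have type less than $\om^{\eta+1}$.
\end{proof}

We now recall the results of Set Theory that we need. Let $\mathbf L$ be the constructible universe, and let WO be the set of codes of well-orderings of $\N$. For a real $r$, let $\om_1^r$ be the least ordinal not recursive in $r$.
\begin{enumerate}
\item[(S1)] (Sami \cite{Sami}, relativized to $r$.) Let $Z\subseteq\N$ and $1\le\alpha<\om_1^r$. Suppose that, for some infinite countable $\theta$, the set $Z$ is $\Si^0_\alpha(r\oplus y)$ for every $y\in{\rm WO}$ of length $\theta$. Then $Z$ is $\Si^0_\alpha(r)$.
\item[(S2)] (Spector; see \cite{Sacks90}.) A well-ordering hyperarithmetical in $r$ has type less than $\om_1^r$.
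\item[(S3)] (Sacks \cite{Sacks76}.) Every countable $c$-admissible ordinal above $\om$ equals $\om_1^r$ for some $r\ge_Tc$.
\item[(S4)] (Silver; see \cite{Har,CS}.) If, for some real $c$, every $c$-admissible ordinal is a cardinal of $\mathbf L$, then $0^\sharp$ exists. By collapsing a countable elementary submodel, it is enough to assume this for the countable $c$-admissible ordinals.
\item[(S5)] (See \cite{Bar}.) The well-founded part of a model of Kripke--Platek set theory KP is admissible. So if it contains an ordinal $\eta$, it contains $\mathbf L_\eta$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{wadge}]
Add constants $e_1,e_2,\ldots$ and Henkin axioms to KP, and enumerate the sentences of the new language. A word $u\in\{0,1\}^\star$ assigns truth values to the first $|u|$ sentences. Let $\T$ be the set of those $u$ from which these axioms derive no contradiction by a proof with code at most $|u|$. Each $z\in[\T]$ is the complete theory of a model $M_z$ of KP whose elements are all named by constants. With the usual choice of Henkin axioms, every countable model of KP arises in this way.

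For $1\le n,n'\le|u|$, put $n'\prec_un$ if $u$ declares true the sentence ``$e_n$ is an ordinal and $e_{n'}\in e_n$''. Put $n'\prec_u0$ if $u$ declares true ``$e_{n'}$ is an ordinal''. This is a presentation. Let $\mathcal L=L(\B)$ for the associated automaton $\B$.

\medskip\noindent{\bf $\mathcal L$ is not Borel.} The integer $0$ is well-founded for $z$ iff the ordinals of $M_z$ are well-ordered, and its rank is then their order type. There are admissible ordinals cofinally in $\om_1$. By boundedness, the set of $z$ for which $0$ is well-founded is therefore not analytic. By Lemma \ref{honest}, this set is a continuous preimage of the complement of $\mathcal L$. So this complement is not analytic.

\medskip\noindent{\bf (1) implies (2), and (2) implies (3).} The first implication follows from Theorem \ref{MH}. A w.s. of Player 1 in $W(\mathcal L_0,\mathcal L)$ would reduce the complement of $\mathcal L$ continuously to $\mathcal L_0$, which we have just excluded. So if the game is determined, Player 2 has a w.s., and $\mathcal L$ is complete.

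\medskip\noindent{\bf (3) implies (1).} Let $F$ be continuous, with $y\in{\rm WO}$ iff $F(y)\notin\mathcal L$. Let $c$ be a real in which $F$ is recursive. We first prove the following.
\begin{enumerate}
\item[$(*)$] For each countable $\eta$ there is an infinite countable $\theta$ such that, for every $y\in{\rm WO}$ of length $\theta$, the real $c\oplus y$ computes some $z\in[\T]$ for which $\eta$ is in the well-founded part of $M_z$.
\end{enumerate}
Let $H$ consist of the words which are neither flawed nor total, together with the valid words $w$ such that $\Omega(w)$ embeds in $\om^{\eta+2}$. The set $H$ is analytic, and it is disjoint from $\mathcal L$ by Lemma \ref{accept}. So $F^{-1}(H)$ is an analytic subset of WO. Choose an infinite countable $\theta$ above the lengths of its elements.

If $y\in{\rm WO}$ has length $\theta$, then $w=F(y)$ is valid and $\Omega(w)$ is a well-order of type greater than $\om^{\eta+2}$. Lemma \ref{high} gives $z\le_Tw\le_Tc\oplus y$ and an integer of rank at least $\eta+1$ for $z$. Below that integer there is one of rank $\eta$, which names the ordinal $\eta$ in $M_z$. This proves $(*)$.

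Let $r\ge_Tc$, and suppose that $\om_1^r$ is not a cardinal of $\mathbf L$. Then $\mathbf L$ contains a well-ordering $\lhd$, of type $\om_1^r$, of some infinite ordinal $\rho<\om_1^r$. Since $(\rho^+)^{\mathbf L}\le\om_1$, we have ${\lhd}\in\mathbf L_\eta$ for some countable $\eta>\rho$. Let $<_r$ be an $r$-recursive well-ordering of $\N$ of type $\rho$, with isomorphism $\pi:\N\to\rho$. Put
$$Z=\{(m,n)\mid\pi(m)\lhd\pi(n)\}.$$
This is a well-ordering of type $\om_1^r$.

Suppose that $\eta$ is in the well-founded part of $M_z$. By (S5), some constant $e$ names $\lhd$. The relation ``$e_n$ names $\pi(m)$'' satisfies a recursion along $<_r$ which is arithmetical in $r\oplus z$. Indeed, it holds iff each member of $e_n$ in $M_z$ is $\pi(m')$ for some $m'<_rm$, and each such $\pi(m')$ is a member of $e_n$. By effective transfinite recursion, this relation is $\Si^0_\alpha(r\oplus z)$ for some $\alpha$ with $1\le\alpha<\om_1^r$, depending only on $<_r$. Now $(m,n)\in Z$ iff there are constants naming $\pi(m)$ and $\pi(n)$ whose pair belongs to $e$ according to $z$. So $Z$ is $\Si^0_\alpha(r\oplus z)$.

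By $(*)$, there is $\theta$ such that $Z$ is $\Si^0_\alpha(r\oplus y)$ for every $y\in{\rm WO}$ of length $\theta$. By (S1), $Z$ is hyperarithmetical in $r$, contradicting (S2). Thus $\om_1^r$ is a cardinal of $\mathbf L$ for every $r\ge_Tc$. By (S3) and (S4), $0^\sharp$ exists.
\end{proof}

\section{Concluding remarks}

Consider the class of B\"uchi automata with $k\ge1$ counters and at most $n$ zero tests in each run, where $0\le n\le\infty$, with or without $\lambda$-transitions. Theorem \ref{main} settles determinacy for every such class. Gale-Stewart determinacy is a theorem of ZFC if $n=0$, and is equivalent to the existence of $0^\sharp$ if $n\ge1$. Wadge determinacy is equivalent to the existence of $0^\sharp$ in all cases. In particular, for Petri nets the two kinds of determinacy have different strengths.

With four blind counters one obtains all the Wadge degrees of effective analytic sets \cite{Fin17,FS}. We do not know whether this holds with one. Our construction does not show it, because words with finitely many irregular phases test the well-foundedness of initial segments of the coded order, and not only of the whole order. The question of \cite{Fin13} about Wadge games between regular tree languages is not addressed by our methods.

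\end{document}
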